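\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, left=2.5cm, right=2.5cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\lk}{L}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of the oracle inequalities for the thresholded Fourier density estimator, for independent and mixing sequences}
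\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammous, Dedecker and Duval proved oracle inequalities for the density estimator on $\R^d$ that inverts the thresholded empirical characteristic function. We give a short proof of their results. In the independent case it consists of two pointwise inequalities and a single use of Hoeffding's inequality. The $\alpha$-mixing and $\tau$-mixing cases follow from one further lemma, proved with Markov's inequality, which replaces the two coupling-based Fuk--Nagaev inequalities of the original argument. The bounds obtained are somewhat stronger. The oracle ranges over all Borel sets of frequencies, the constant in front of the bias is $2$ instead of $18$ for independent data, and the factor $\log n$ in front of the bias is removed for $\tau$-mixing data.
\end{abstract}

\section{Introduction}

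Thresholding is a classical route to adaptive estimation. Donoho and Johnstone (1994) \cite{DJ94} showed that, in Gaussian noise, it mimics an oracle who knows which coefficients to keep, up to a logarithmic factor. For density estimation with wavelets we refer to Donoho {\it et al.} (1996) \cite{DJKP96} and Reynaud-Bouret {\it et al.} (2011) \cite{RRT11}. In the Fourier domain, Duval and Kappus (2019) \cite{DK19} thresholded the empirical characteristic function in order to select a cutoff.

Ammous, Dedecker and Duval (2023) \cite{ADD} observed that the threshold alone makes the estimator adaptive, in any dimension and in any system of coordinates. Their main result is an oracle inequality for independent observations (\cite{ADD}, Theorem 2.1, recalled in \eqref{eq:ADD} below). Its proof compares the estimator with a spectral truncation of the density and splits the resulting terms several times. It calls on concentration twice, once for the retained frequencies and once for the others. Duval, Jalal and Mariucci (2024) \cite{DJM24} follow the same scheme for increments of L\'evy processes, in dimension one, and get the constant $9$ in front of the bias.

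For dependent sequences, Theorems 3.1 and 3.2 of \cite{ADD} treat $\alpha$-mixing and $\tau$-mixing separately, with four lemmas each. They rest on the Fuk--Nagaev inequalities of Rio (2017) \cite{Rio17} and of Dedecker and Prieur (2004) \cite{DP04}, each of which requires its own coupling theorem. Other deviation inequalities are available, such as those of Merlev\`ede {\it et al.} (2009) \cite{MPR09} under geometric mixing and of Dedecker {\it et al.} (2023) \cite{DMR23} by the Lindeberg method, but their proofs are substantial.

The aim of this note is to derive all three theorems from two short lemmas. The simplifications are the following.
\begin{itemize}
\item Thresholding moves a number by at most the threshold. Hence the variance term needs no concentration inequality, and the variance lemmas of \cite{ADD} disappear in all three settings.
\item The risk is bounded at each frequency before an oracle is chosen. No intermediate function is introduced, and a single inequality between indicators gives both the bias term and the remainder (Lemma \ref{lem:risk}).
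\item Under mixing, we divide the exponential of each block sum by its conditional expectation. The dependence then enters through an additive error, to which Markov's inequality applies (Lemma \ref{lem:dev}). No coupling is needed, and the same argument serves for both kinds of mixing.
\end{itemize}
Apart from Plancherel's identity, the only results quoted are Hoeffding's inequality \eqref{eq:Hoeff} and, for $\alpha$-mixing, Ibragimov's covariance inequality \eqref{eq:Ibr}.

The ingredients are not new. Bounding the risk of a thresholded coefficient in two ways is the scheme of \cite{DJ94}, and deterministic inequalities for hard thresholding appear in Cohen {\it et al.} (2001) \cite{CDKP01} and DeVore {\it et al.} (2025) \cite{DNPPS25}. The distinction between frequencies where the characteristic function is above or below $n^{-1/2}$, which \eqref{eq:ind} condenses, is taken from \cite{DK19,ADD}, and so is the reduction \eqref{eq:four} to real sums. Alternating blocks go back to Bernstein (1927) \cite{Ber27}, and compensated exponentials are the usual tool for martingale inequalities, as in Freedman (1975) \cite{Fre75}. Up to constants, Lemma \ref{lem:dev} is the case of the inequalities of \cite{Rio17,DP04} that is needed here. Our contribution is the shorter argument.

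Section \ref{sec:iid} states the result for independent observations and Section \ref{sec:dep} the results for mixing sequences. Each statement is followed by the verification that it contains the corresponding theorem of \cite{ADD}. The proofs are in Section \ref{sec:prf}.

\paragraph{Notations}
The observations $X_1,\dots,X_n$ take values in $\R^d$ and have a common density $f\in\lk^2(\R^d)$, with characteristic function $\phi(u)=\E[e^{i\langle u,X_1\rangle}]$. We write $\|\cdot\|$ for the $\lk^2$-norm, $|\cdot|_2$ for the Euclidean norm, $[x]$ for the integer part of $x$, and $Q_n=[-n,n]^d$. For a Borel set $D\subseteq Q_n$, of Lebesgue measure $|D|$, let $f_D$ be the function whose Fourier transform is $\phi\one_D$. Thus
\[
\|f-f_D\|^2=\frac1{(2\pi)^d}\int_{D^c}|\phi(u)|^2\,{\rm d}u .
\]
Let $\mathcal A$ be the set of invertible matrices that map $[-1,1]^d$ into itself. For $A\in\mathcal A$ and $m\in[0,n]^d$, the function $f_{A,m}$ of \cite{ADD} is $f_D$ for
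\begin{equation}\label{eq:box}
D=A\Big(\prod_{k=1}^d[-m_k,m_k]\Big)\subseteq Q_n,\qquad
\frac{|D|}{(2\pi)^d}=\frac{|\det A|\,m_1\cdots m_d}{\pi^d},\qquad |\det A|\le 1 .
\end{equation}

\section{Oracle inequality: the independent case}\label{sec:iid}

Let $\kappa>0$ and $\kappa_n=1+\kappa\sqrt{\log n}$. The estimator of \cite{ADD} is defined by
\begin{equation}\label{eq:est}
\hat\phi(u)=\frac1n\sum_{j=1}^n e^{i\langle u,X_j\rangle},\qquad
\tilde\phi=\hat\phi\,\one_{\{|\hat\phi|\ge \kappa_n/\sqrt n\}},\qquad
\hat f_n(x)=\frac1{(2\pi)^d}\int_{Q_n}e^{-i\langle u,x\rangle}\tilde\phi(u)\,{\rm d}u .
\end{equation}
In what follows, $\inf_D$ is taken over all Borel subsets of $Q_n$.

\begin{theorem}\label{thm:iid}
Assume that $X_1,\dots,X_n$ are independent. For every $\kappa>0$ and $n\ge1$,
\[
\E\big[\|\hat f_n-f\|^2\big]\le\inf_D\left(2\|f-f_D\|^2+\frac{(1+\kappa_n)^2}{(2\pi)^d\,n}\,|D|\right)+\frac{16}{\pi^d}\,n^{d-\kappa^2/4}.
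\]
\end{theorem}

Restrict the infimum to the sets \eqref{eq:box} and use $(1+\kappa_n)^2\le 2+2\kappa_n^2$. This gives Theorem 2.1 of \cite{ADD}, namely
\begin{multline}\label{eq:ADD}
\E\big[\|\hat f_n-f\|^2\big]\le\inf_{m\in[0,n]^d,\,A\in\mathcal A}\bigg(18\|f-f_{A,m}\|^2\\
+\frac{\big(10+2(1+(\kappa+2)\sqrt{\log n})^2\big)|\det A|}{\pi^d n}\,m_1\cdots m_d\bigg)+\frac{64}{\pi^d}\,n^{d-\kappa^2/4},
\end{multline}
and therefore the rates on anisotropic Sobolev classes that are derived from it in \cite{ADD}.

\begin{remark}
The infimum in Theorem \ref{thm:iid} is attained at the level set $\{u\in Q_n: 2|\phi(u)|^2\ge(1+\kappa_n)^2/n\}$. This accounts for the directional adaptivity found in \cite{ADD}: the shape of $D$ plays no role.
\end{remark}

\section{Oracle inequalities: mixing sequences}\label{sec:dep}

In this section $(X_j)_{j\in\Z}$ is stationary, $n\ge2$, $\cF_i=\sigma(X_j:j\le i)$ and $\cG_i=\sigma(X_j:j\ge i)$.

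\subsection{$\alpha$-mixing sequences}

We normalize the coefficients of Rosenblatt (1956) \cite{Ros56} as in \cite{Rio17,ADD}.

\begin{definition}
Set $\alpha(0)=1/2$ and, for $k\ge1$,
\[
\alpha(k)=2\sup\big\{|\PP(B\cap B')-\PP(B)\PP(B')|:\ i\in\Z,\ B\in\cF_i,\ B'\in\cG_{i+k}\big\}.
\]
\end{definition}

\begin{theorem}\label{thm:alpha}
Assume that $C_\alpha=1+4\sum_{k\ge1}\alpha(k)$ is finite. For every $\kappa>0$,
\begin{multline*}
\E\big[\|\hat f_n-f\|^2\big]\le\inf_D\left((1+2C_\alpha)\|f-f_D\|^2+\frac{(\kappa_n+\sqrt{2C_\alpha})^2}{(2\pi)^d\,n}\,|D|\right)\\
+\frac{32}{\pi^d}\,n^{d-\kappa^2/(81C_\alpha)}
+\frac{1600\,n^{d+1/2}}{\pi^d\kappa\sqrt{\log n}}\;\alpha\!\left(\left[\frac{4C_\alpha\sqrt n}{\kappa\sqrt{\log n}}\right]\right).
\end{multline*}
\end{theorem}

By \eqref{eq:box} and $(\kappa_n+\sqrt{2C_\alpha})^2\le 4C_\alpha+2\kappa_n^2$, this contains Theorem 3.1 of \cite{ADD}. In the notation used there, one can take $K_1=1+2C_\alpha$, $K_2=K_7=4C_\alpha$, $K_3=81C_\alpha$ and $K_6=1600$. The residual term involving $K_4$ and $K_5$ is not needed.

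\subsection{Geometrically $\tau$-mixing sequences}

The following coefficients are due to Dedecker and Prieur (2004) \cite{DP04}.

\begin{definition}
Assume that $\E|X_1|_2<\infty$. Let $\Lambda_\ell$ be the set of real functions on $(\R^d)^\ell$ that are $1$-Lipschitz for the norm $|x_1|_2+\dots+|x_\ell|_2$. For a random variable $Z$ in $(\R^d)^\ell$ and $k\ge 1$, set
\begin{align*}
\tau(\cF_i,Z)&=\E\Big[\sup_{G\in\Lambda_\ell}\Big|\int G\,{\rm d}\PP_{Z|\cF_i}-\int G\,{\rm d}\PP_Z\Big|\Big],\\
\tau(k)&=\sup_{\ell\ge1}\ \frac1\ell\ \sup_{i+k\le j_1<\dots<j_\ell}\tau\big(\cF_i,(X_{j_1},\dots,X_{j_\ell})\big).
\end{align*}
\end{definition}

Here, as in \cite{ADD}, the estimator \eqref{eq:est} is used with $\kappa_n=1+\kappa\log n$.

\begin{theorem}\label{thm:tau}
Assume that $\tau(k)\le Ka^k$ for all $k$, with $K\ge1$ and $a\in(0,1)$. There is a constant $C=C(K,a,d)$ and, for every $\kappa>0$, an integer $n_0=n_0(K,a,d,\kappa)$ such that
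\begin{multline*}
\E\big[\|\hat f_n-f\|^2\big]\le\inf_D\left(\Big(1+\frac{8C\log n}{(2+\kappa\log n)^2}\Big)\|f-f_D\|^2+\frac{(\kappa_n+\sqrt{2C\log n})^2}{(2\pi)^d\,n}\,|D|\right)\\
+\frac{36}{\pi^d}\,n^{d-\kappa^2/(324C)}+4n^d\,\one_{\{n<n_0\}} .
\end{multline*}
\end{theorem}

The factor in front of the bias is at most $(2+2C)\log n$, and $(\kappa_n+\sqrt{2C\log n})^2\le 4C\log n+2\kappa_n^2$. Hence Theorem 3.2 of \cite{ADD} holds with $K_1=2+2C$, $K_2=4C$, $K_3=324C$, any $b\in(a,1)$ and $K_4=4n_0^d\,b^{-n_0}$. For fixed $\kappa$ the factor in front of the bias tends to $1$, whereas it is $K_1\log n$ in \cite{ADD}.

\section{Proofs}\label{sec:prf}

Throughout, $\xi=\hat\phi-\phi$, so that $|\xi|\le2$, and $t=\kappa_n/\sqrt n$ is the threshold.

\subsection{Proof of Theorem \ref{thm:iid}}

\subsubsection{Preliminaries}

The first lemma makes no assumption on the dependence between the observations.

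\begin{lemma}\label{lem:risk}
Write $t=\delta+s$ with $\delta>0$ and $s\ge0$. Assume that $\E|\xi(u)|^2\le\sigma^2$ and $\PP(|\xi(u)|\ge s)\le p$ for all $u\in Q_n$. Then, for every Borel set $D\subseteq Q_n$,
\[
\E\big[\|\hat f_n-f\|^2\big]\le\Big(1+\frac{\sigma^2}{\delta^2}\Big)\|f-f_D\|^2+\frac{(t+\sigma)^2}{(2\pi)^d}\,|D|+\frac{4n^d}{\pi^d}\,p .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:risk}]
Since $|\tilde\phi-\hat\phi|\le t$, on $Q_n$ we have
\begin{equation}\label{eq:var}
\E|\tilde\phi-\phi|^2\le\E\big[(t+|\xi|)^2\big]\le(t+\sigma)^2 .
\end{equation}
If $|\hat\phi|\ge t$, then $|\phi|\ge\delta$ or $|\xi|\ge s$. Therefore
\begin{equation}\label{eq:ind}
\one_{\{|\hat\phi|\ge t\}}\le\frac{|\phi|^2}{\delta^2}+\one_{\{|\xi|\ge s\}} .
\end{equation}
The error $\tilde\phi-\phi$ equals $\xi$ if $|\hat\phi|\ge t$, and $-\phi$ otherwise. So on $Q_n$ we also have
\begin{equation}\label{eq:bias}
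\E|\tilde\phi-\phi|^2\le|\phi|^2+\E\big[|\xi|^2\one_{\{|\hat\phi|\ge t\}}\big]\le\Big(1+\frac{\sigma^2}{\delta^2}\Big)|\phi|^2+4p .
\end{equation}
By Plancherel's identity,
\[
(2\pi)^d\,\E\big[\|\hat f_n-f\|^2\big]=\int_{Q_n}\E|\tilde\phi(u)-\phi(u)|^2\,{\rm d}u+\int_{Q_n^c}|\phi(u)|^2\,{\rm d}u .
\]
Use \eqref{eq:var} on $D$, and \eqref{eq:bias} on $Q_n\setminus D$, whose measure is at most $(2n)^d$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:iid}}

Fix $u$. For $h\in\{\pm\cos,\pm\sin\}$, let $Y_j=h(\langle u,X_j\rangle)-\E[h(\langle u,X_j\rangle)]$. Each $Y_j$ is centered and ranges over an interval of length $2$. Considering real and imaginary parts, we see that
\begin{equation}\label{eq:four}
|\xi(u)|\ge s\quad\Longrightarrow\quad Y_1+\dots+Y_n\ge ns/\sqrt2\quad\text{for one of the four functions } h .
\end{equation}
Hoeffding's inequality (\cite{Hoe63}, Theorem 2) states that independent centered variables, each ranging over an interval of length $2$, satisfy
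\begin{equation}\label{eq:Hoeff}
\PP(Y_1+\dots+Y_n\ge x)\le e^{-x^2/(2n)},\qquad x\ge0 .
\end{equation}
Hence $\PP(|\xi(u)|\ge s)\le4e^{-ns^2/4}$. Moreover $\E|\xi(u)|^2=(1-|\phi(u)|^2)/n\le 1/n$. The theorem is Lemma \ref{lem:risk} with $\sigma=\delta=n^{-1/2}$, $s=\kappa\sqrt{(\log n)/n}$ and $p=4n^{-\kappa^2/4}$. \qed

\subsection{Proof of Theorems \ref{thm:alpha} and \ref{thm:tau}}

\subsubsection{Preliminaries}

Fix $u$ and keep the notation $Y_j$. Both kinds of mixing are used only through nonnegative numbers $(\gamma(k))_{k\ge0}$ with the following property. For each of the four functions $h$, for all $k,\ell\ge1$ and $j\ge i+k$, and for every $1$-Lipschitz function $g:\R\to\R$, the sum $U=Y_j+\dots+Y_{j+\ell-1}$ satisfies
\begin{equation}\label{eq:dep}
\E\big|\E[g(U)\mid\cF_i]-\E[g(U)]\big|\le\ell\,\gamma(k).
\end{equation}

\begin{lemma}\label{lem:dev}
Assume \eqref{eq:dep}, and let $1+2\sum_{k\ge1}\gamma(k)\le v<\infty$. Then $\E|\xi(u)|^2\le2v/n$ and, for every $s>0$,
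\[
\PP(|\xi(u)|\ge s)\le8\exp\Big(-\frac{ns^2}{81v}\Big)+\frac{200}{s}\,\gamma\Big(\Big[\frac{4v}{s}\Big]\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dev}]
We have $\E[Y_i^2]\le1$. By \eqref{eq:dep} with $\ell=1$ and $g(x)=x$,
\[
|\E[Y_iY_{i+k}]|=\big|\E\big[h(\langle u,X_i\rangle)\,\E[Y_{i+k}\mid\cF_i]\big]\big|\le\gamma(k).
\]
So a sum $U$ of $\ell$ consecutive variables $Y_j$ satisfies $\E[U^2]\le v\ell$. Taking $\ell=n$ and $h=\cos,\sin$ gives the first claim.

For the second claim we may assume that $s\le2$, since $|\xi|\le2$. Set
\[
q=[4v/s]\ge2,\qquad y=ns/9,\qquad\lambda=y/(nv).
\]
Cut $\{1,\dots,n\}$ into consecutive blocks of length $q$, the last one being possibly shorter. Suppose that $|\xi(u)|\ge s$. By \eqref{eq:four}, for some $h$, the sum of the $Y_j$ over the odd blocks or over the even blocks is at least $ns/(2\sqrt2)\ge3y$. We bound the probability of each of these eight events.

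Fix $h$ and the parity. Let $U_1,\dots,U_N$ be the corresponding block sums and $\ell_1,\dots,\ell_N$ their lengths, so that $|\lambda U_j|\le2q\lambda\le1$. Let $\cH_0$ be the trivial $\sigma$-algebra, and let $\cH_j=\cF_i$, where $i$ is the last index of the block of $U_j$. Define
\[
L_j=\E[e^{\lambda U_j}\mid\cH_{j-1}],\qquad M=\prod_{j=1}^N\frac{e^{\lambda U_j}}{L_j},\qquad\Delta=\sum_{j=1}^N\big|L_j-\E[L_j]\big| .
\]
Successive conditioning gives $\E[M]=1$. The blocks of $U_{j-1}$ and $U_j$ are separated by $q$ indices, and $e^{\lambda U_j}$ is the value at $U_j$ of the $e\lambda$-Lipschitz function $x\mapsto\min(e^{\lambda x},e)$. Hence \eqref{eq:dep} gives $\E[\Delta]\le e\lambda n\gamma(q)$.

Since $e^x\le1+x+x^2$ on $[-1,1]$, we have $\E[L_j]\le1+\lambda^2v\ell_j$, and so
\[
\log L_j\le L_j-1\le\lambda^2v\ell_j+\big|L_j-\E[L_j]\big| .
\]
Summing over $j$ and using $\lambda^2nv=\lambda y$, we obtain
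\[
\lambda\sum_{j=1}^NU_j=\log M+\sum_{j=1}^N\log L_j\le\log M+\lambda y+\Delta .
\]
Markov's inequality, applied to $M$ and to $\Delta$, now yields
\[
\PP\Big(\sum_{j=1}^NU_j\ge3y\Big)\le\PP(M\ge e^{\lambda y})+\PP(\Delta\ge\lambda y)\le\exp\Big(-\frac{ns^2}{81v}\Big)+\frac{9e}{s}\,\gamma(q).
\]
Adding the eight bounds ends the proof, as $72e<200$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:alpha}}

Ibragimov's inequality \cite{Ibr62} states that bounded real variables $V$ and $W$, measurable with respect to $\cF_i$ and $\cG_{i+k}$ respectively, satisfy
\begin{equation}\label{eq:Ibr}
|\Cov(V,W)|\le2\alpha(k)\|V\|_\infty\|W\|_\infty .
\end{equation}
In \eqref{eq:dep}, $g(U)$ ranges over an interval of length at most $2\ell$; call its midpoint $c$. The left side of \eqref{eq:dep} equals $\Cov(V,g(U)-c)$, where $V$ is the sign of $\E[g(U)\mid\cF_i]-\E[g(U)]$. Thus \eqref{eq:dep} holds with $\gamma=2\alpha$, and Lemma \ref{lem:dev} applies with $v=C_\alpha$. The theorem is then Lemma \ref{lem:risk} with $\sigma^2=2C_\alpha/n$, $\delta=n^{-1/2}$, $s=\kappa\sqrt{(\log n)/n}$ and
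\[
p=8n^{-\kappa^2/(81C_\alpha)}+\frac{400}{s}\,\alpha\Big(\Big[\frac{4C_\alpha}{s}\Big]\Big).\tag*{\qed}
\]

\subsubsection{End of the proof of Theorem \ref{thm:tau}}

Let $u\in Q_n$. In \eqref{eq:dep}, $g(U)$ is a Lipschitz function of $(X_j,\dots,X_{j+\ell-1})$ with constant $|u|_2\le n\sqrt d$, and it ranges over an interval of length at most $2\ell$. Thus \eqref{eq:dep} holds with
\[
\gamma(k)=\min\big(2,Kn\sqrt d\,a^k\big)=\min\big(2,a^{k-R}\big),\qquad R=\frac{\log(Kn\sqrt d)}{\log(1/a)} .
\]
Separating $k<R$ from $k\ge R$, we get
\[
1+2\sum_{k\ge1}\gamma(k)\le1+4R+\frac2{1-a}\le C\log n,\qquad n\ge 2,
\]
for some $C=C(K,a,d)$. Lemma \ref{lem:dev}, with $v=C\log n$ and $s=\kappa(\log n)/(2\sqrt n)$, gives
\[
\PP(|\xi(u)|\ge s)\le8n^{-\kappa^2/(324C)}+\frac{400K\sqrt d\,n^{3/2}}{\kappa\log n}\,a^{[8C\sqrt n/\kappa]} .
\]
The last term decreases faster than any power of $n$, so it is at most $n^{-\kappa^2/(324C)}$ for $n\ge n_0(K,a,d,\kappa)$. For $n<n_0$ we bound the probability by $1$. The theorem is then Lemma \ref{lem:risk} with
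\[
\sigma^2=\frac{2C\log n}{n},\qquad \delta=\frac{2+\kappa\log n}{2\sqrt n},\qquad p=9n^{-\kappa^2/(324C)}+\one_{\{n<n_0\}} .\tag*{\qed}
\]

\end{document}
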